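# The center of the deformed hybrid quantum category $\mathcal O$ via the R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Situ proved that the center of the deformed category $\mathcal O$ of the hybrid quantum group at a root of unity $\zeta$ is the completed equivariant cohomology of the $\zeta$-fixed locus in the affine Grassmannian. We give a short proof, with and without loop rotation, for all blocks at once. On the tensor product of a Verma module with a Frobenius pullback, the R-matrix is an explicit triangular matrix with commuting entries, and every central element acts as a polynomial in it. One entry of this polynomial gives all the congruences needed.

## 1. Introduction

Let $G$ be a simply connected complex semisimple group with weight lattice $\Lambda$, and let $\check G\supset\check T$ be the dual group and torus. Let $\mathrm{Gr}^\zeta$ be the locus in the affine Grassmannian of $\check G$ fixed under loop rotation by a root of unity $\zeta$ of order $l$. Let $S$ and $\hat S$ be the completions at the origin of $H^\bullet_{\check T}(\mathrm{pt})$ and $H^\bullet_{\check T\times\mathbb G_m}(\mathrm{pt})$. Write
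$$H_S=H^\bullet_{\check T}(\mathrm{Gr}^\zeta)^\wedge_S,\qquad H_{\hat S}=H^\bullet_{\check T\times\mathbb G_m}(\mathrm{Gr}^\zeta)^\wedge_{\hat S}$$
for the algebras of formal series in the Schubert classes.

The category $\mathcal O$ of Gaitsgory's hybrid quantum group [Ga] has a deformation $\mathcal O_R$ for $R=S$ and $R=\hat S$. Definitions and the hypotheses on $l$ are in §2. Verma modules and $\check T$-fixed points are both indexed by $\Lambda$. Acting on the former and restricting to the latter give algebra maps
$$Z(\mathcal O_R)\xrightarrow{\ \chi\ }\operatorname{Fun}(\Lambda,R)\hookleftarrow H_R .$$

**Theorem** (Situ [Si1, Theorem A and §5]). *For $R=S$ and $R=\hat S$, the map $\chi$ is an isomorphism of $Z(\mathcal O_R)$ onto $H_R$. It identifies the center of each block $\mathcal O_R^\omega$ with the completed cohomology of the corresponding component of $\mathrm{Gr}^\zeta$.*

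The maps $\mathbf b,\hat{\mathbf b}$ of [Si1] become restriction to fixed points when composed with $\chi$. They are therefore the inverses of these isomorphisms.

**Previous work.** Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot [BBSV] constructed the embedding of cohomology into the center. Situ proved surjectivity by localizing at each coroot and computing endomorphism rings of projective objects. His proof uses:

- the Jantzen sum formula, the linkage principle and BGG reciprocity for the hybrid form;
- the theorem of De Concini–Kac–Procesi [DKP] on the quantum coadjoint action, to determine Jantzen filtrations in singular blocks;
- embeddings between truncated projective covers, and an inverse limit of their endomorphism rings;
- translation functors, to pass to regular blocks;
- the small-torus GKM description of the cohomology;
- a separate argument over $\hat S$, following Fiebig [Fi].

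Later work proves further results with heavier machinery. Situ [Si2] computed the undeformed center. Situ [Si3] and Losev [Lo] described blocks in terms of the noncommutative Springer resolution and the affine Hecke category. Löwit [Lö] announces a $K$-theoretic version, joint with Hausel. I know of no proof of the Theorem simpler than the original one.

**What is new.** The proof below uses none of the tools in the list above and no result of [Si1] or [BBSV]. It also constructs the map $\mathbf b$. Its inputs are the classical facts stated in §2.

The new step is §5. A direct computation with the quasi-R-matrix shows that every $z\in Z(\mathcal O_S)$ satisfies
$$D_\alpha^nz(\mu)\equiv D_\alpha^nz(s\mu)\pmod{\check\alpha^{\,n+1}}.$$
Here $D_\alpha$ is the difference operator with step $l\alpha$, and $s$ is any reflection of the $l$-dilated affine Weyl group in the direction $\alpha$. This one congruence allows $z$ to be expanded in Schubert classes. The case of $\hat S$ then follows formally.

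**Borrowed ideas.** Localization at height one primes (§4) follows [So, AJS, Fi], and separating Verma modules by a Casimir operator follows [KK]. The congruence above is a form of the relations of [GKM], which Situ also uses. Diagonalizing the R-matrix on the product of a Verma module and a finite-dimensional module is the mechanism of [ABRR]. The role of the elements $F_\beta^l$ as coordinates on a unipotent group, and their appearance in the R-matrix, go back to [DKP, Re].

## 2. Definitions and classical facts

### Roots and rings

Let $Q$, $\Phi^+$, $W$, $\rho$ be the root lattice, the positive roots, the Weyl group and the half sum of the positive roots. Put $N=|\Lambda/Q|$. Normalize the invariant form so that $d_\alpha=(\alpha,\alpha)/2$ is $1$ for short roots.

Let $l>1$ be odd and prime to $N$ and to every $d_\alpha$. (In [Si1], $l$ is also at least the Coxeter number. We do not use this.) Fix a primitive $l$-th root of unity $\zeta^{1/N}$, with $N$-th power $\zeta$.

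Let $x$ be the variable point of $\Lambda\otimes\mathbb C=\operatorname{Lie}\check T$, and let $\delta$ be the loop rotation parameter. Then
$$S=\mathbb C[[x]],\qquad \hat S=S[[\delta]],\qquad S=\hat S/(\delta).$$
We regard a coroot as the linear form $\check\alpha=(\alpha,x)/d_\alpha\in S$. Put $q^{1/N}=\zeta^{1/N}\exp(\delta/N)$, so that $q^l=\exp(l\delta)$ as in [Si1], and put $q_\alpha=q^{d_\alpha}$. Throughout, $R$ is $S$ or $\hat S$, and $\mathbb K$ is its fraction field.

### The category

Let $\mathscr U$ be the quantum group over $\mathbb C(q^{1/N})$ with generators $E_i,F_i,K_\lambda$ $(\lambda\in\Lambda)$. Write $K_i=K_{\alpha_i}$. The coproduct is
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\lambda=K_\lambda\otimes K_\lambda .$$
Define $\bar\Delta$ by exchanging $K_i$ and $K_i^{-1}$ in the first two formulas. Then
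$$\Delta E_i^{(n)}=\sum_{a+b=n}q_{\alpha_i}^{ab}E_i^{(a)}K_i^{b}\otimes E_i^{(b)},\qquad \bar\Delta E_i^{(n)}=\sum_{a+b=n}q_{\alpha_i}^{-ab}E_i^{(a)}K_i^{-b}\otimes E_i^{(b)}.\tag{1}$$

Let $\mathcal A\subset\hat S$ be the local ring of $\mathbb C[q^{1/N}]$ at $\zeta^{1/N}$. The *hybrid quantum group* $U\subset\mathscr U$ is the $\mathcal A$-subalgebra generated by the $E_i^{(n)}$, $F_i$ and $K_\lambda$.

The category $\mathcal O_R$ consists of the finitely generated graded $U\otimes_{\mathcal A}R$-modules $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$ such that:

- each $M_\lambda$ is finitely generated over $R$;
- $K_\kappa$ acts on $M_\lambda$ by $q^{(\kappa,\lambda)}\exp(\kappa,x)$;
- each vector is killed by all elements of sufficiently large height in $U^+=\langle E_i^{(n)}\rangle$.

Morphisms preserve the grading. The center $Z(\mathcal O_R)$ is the endomorphism ring of the identity functor. The category $\mathcal O_S$ is the full subcategory of $\mathcal O_{\hat S}$ of modules killed by $\delta$, so central elements restrict from $\mathcal O_{\hat S}$ to $\mathcal O_S$.

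A *highest weight vector* is a nonzero homogeneous vector killed by all $E_i^{(n)}$ with $n>0$. We write $M(\mu)$ for the Verma module of highest weight $\mu-\rho$ (note the shift), and $v_\mu$ for its generator. A central element $z$ acts on $M(\mu)$ by a scalar $z(\mu)\in R$. The function $\mu\mapsto z(\mu)$ is $\chi(z)$.

### Facts about quantum groups

Let $E_\beta,F_\beta$ $(\beta\in\Phi^+)$ be Lusztig's root vectors for a fixed reduced expression of the longest element, normalized as in [Ja, Ch. 8].

**(Q1) PBW bases** [Lu1, §6; DK, §§1, 3]. We have $U=U^-\otimes\mathcal A[K_\lambda]\otimes U^+$. The ordered monomials $\prod F_\beta^{n_\beta}$ and $\prod E_\beta^{(n_\beta)}$ are $\mathcal A$-bases of $U^-$ and $U^+$. At $q=\zeta$, the $F_\beta^l$ are central in $U^-$.

**(Q2) Quantum Frobenius** [Lu1, §8]. There are nonzero root vectors $e_\beta\in\mathfrak g=\operatorname{Lie}G$ such that each finite-dimensional $G$-module $V$ becomes a graded $U$-module at $q=\zeta$ as follows. The weight space $V_\nu$ has degree $l\nu$, each $K_\lambda$ acts by $1$, and each $F_i$ acts by $0$. The element $E_\beta^{(n)}$ acts by $e_\beta^j/j!$ if $n=lj$, and by $0$ if $l\nmid n$.

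**(Q3) The quasi-R-matrix** [Lu2, Theorem 4.1.2; Ja, 7.1 and 8.30]. With the factors in a suitable order,
$$\Theta=\prod_{\beta\in\Phi^+}\ \sum_{n\ge0}(q_\beta^{-1}-q_\beta)^n\,q_\beta^{-n(n-1)/2}\,F_\beta^n\otimes E_\beta^{(n)}$$
satisfies $\Delta(u)\Theta=\Theta\bar\Delta(u)$. For $u\in U$, each bidegree of this identity is a finite identity in $U\otimes_{\mathcal A}U$, so it can be specialized.

The remaining two facts concern generic $q$ only.

**(Q4) The Harish-Chandra center** [Ja, 6.25]. For each $\lambda\in Q$ there is a central element $c_\lambda\in\mathscr U$ that acts on highest weight vectors as $\sum_{w\in W}q^{2(w\lambda,\rho)}K_{2w\lambda}$.

**(Q5) Reducibility** [DK, Proposition 1.9]. A Verma module over a field containing $\mathbb C(q^{1/N})$ is reducible if $q^{2(\alpha,\rho)}K_{2\alpha}$ acts on its generator by $q_\alpha^{2m}$ for some $\alpha\in\Phi^+$ and some integer $m\geq1$.

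### Schubert classes

Let $\Gamma$ be the set of linear forms $\gamma=\check\alpha+k\delta$ with $\alpha\in\Phi^+$ and $k\in l\mathbb Z$. No two of them are proportional. The *wall* of $\gamma$ is the hyperplane $\langle\,\cdot\,,\check\alpha\rangle=k$ in $\Lambda\otimes\mathbb R$; we call it an *$\alpha$-wall*. The reflections
$$s_\gamma\mu=\mu-(\langle\mu,\check\alpha\rangle-k)\alpha$$
generate $W_l=W\ltimes lQ$.

Let $C$ be the open alcove defined by $0<\langle\,\cdot\,,\check\alpha\rangle<l$ for all $\alpha\in\Phi^+$. For $\mu\in\Lambda$, let $I(\mu)$ be the set of $\gamma\in\Gamma$ whose wall strictly separates $\mu$ from $C$. The Bruhat order on $\Lambda$ is generated by the relations $s_\gamma\mu\prec\mu$ for $\gamma\in I(\mu)$. Each such reflection strictly decreases the distance to a chosen point of $C$. We can therefore enumerate
$$\Lambda=\{\mu_1,\mu_2,\dots\}\quad\text{so that}\quad \mu_i\prec\mu_j\ \Rightarrow\ i<j.\tag{2}$$

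The $\check T$-fixed points of $\mathrm{Gr}^\zeta$ are the points $t^\mu$ with $\mu\in\Lambda$. The components of $\mathrm{Gr}^\zeta$ are partial affine flag varieties in the variable $t^l$, one for each $W_l$-orbit in $\Lambda$ [RW, §4]. Restricted to the fixed points, their equivariant Schubert classes are functions $\xi^\mu:\Lambda\to\hat S$ with the following properties [KoKu; Ku, Ch. XI]:

- **(G1)** $\xi^\mu(\nu)\equiv\xi^\mu(s_\gamma\nu)\pmod\gamma$ for all $\gamma\in\Gamma$;
- **(G2)** $\xi^\mu(\nu)=0$ unless $\mu\preceq\nu$;
- **(G3)** $\xi^\mu(\mu)=\pm\prod_{\gamma\in I(\mu)}\gamma$.

Setting $\delta=0$ gives the $\check T$-equivariant classes. By (G2) and (G3), restriction identifies $H_R$ with the set of functions $\sum_\mu a_\mu\xi^\mu$, where the $a_\mu\in R$ are arbitrary. These sums are finite at each point.

## 3. The Casimir operator

Call an object of $\mathcal O_R$ *standard* if it has a finite filtration with Verma quotients. Standard modules are free over $R$.

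Let $P_{\lambda,n}$ be the universal module generated by a vector $p$ of weight $\lambda$ that is killed by the elements of $U^+$ of height greater than $n$. By (Q1) it is standard. For $v\in M_\lambda$ and large $n$, there is a morphism $\phi_v:P_{\lambda,n}\to M$ with $p\mapsto v$. In particular, every object is a quotient of a standard one.

**Lemma 1.** *A natural family $z$ of endomorphisms of the standard modules extends uniquely to an element of $Z(\mathcal O_R)$.*

*Proof.* We must put $zv=\phi_v(zp)$. Naturality for the maps $P_{\lambda,n+1}\to P_{\lambda,n}$ shows that this is independent of $n$. The resulting operator is graded and $R$-linear, commutes with all morphisms, and agrees with the given one on standard modules. It is $U$-linear because every object is a quotient of a standard one. ∎

We recall the quantum Casimir operator [Lu2, §6.1]. Let $\sigma$ be the antipode, so that $\sigma(E_i)=-K_i^{-1}E_i$ and $\sigma(F_i)=-F_iK_i$. Write $\Theta=\sum a\otimes b$ and put $\Omega=\sum\sigma(a)b$. Its terms lie in $U$, and almost all of them kill any given vector. So $\Omega$ acts on every object, preserving weights.

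Applying $a\otimes b\mapsto\sigma(a)b$ to (Q3) with $u=E_i$ and $u=F_i$ gives
$$E_i\Omega=K_i^2\Omega E_i,\qquad \Omega F_i=F_iK_i^2\Omega .$$
Put
$$\theta(\mu)=q^{(\mu,\mu)}\exp 2(\mu,x),$$
and let $\theta$ act on $M_\lambda$ as $\theta(\lambda+\rho)\Omega$. The ratio $\theta(\lambda+\alpha_i+\rho)/\theta(\lambda+\rho)$ is the eigenvalue of $K_i^2$ on $M_{\lambda+\alpha_i}$. Hence $\theta$ commutes with $E_i$ and $F_i$.

It then commutes with $E_i^{(n)}$ on standard $\hat S$-modules, since these are torsion free, and so on all their quotients. Thus $\theta\in Z(\mathcal O_R)$. It acts on $M(\mu)$ by $\theta(\mu)$, and these scalars are pairwise distinct even in $S$.

**Lemma 2.** *For standard $M$ there is a natural finite decomposition $M\otimes_R\mathbb K=\bigoplus_\mu M^\mu$, where $M^\mu$ is generated by highest weight vectors of weight $\mu-\rho$. Each $z\in Z(\mathcal O_R)$ acts on $M^\mu$ by $z(\mu)$. Consequently $\chi$ is injective.*

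*Proof.* Let $M^\mu$ be the generalized eigenspace of $\theta$ for $\theta(\mu)$. It is filtered by copies of $M(\mu)\otimes_R\mathbb K$, so it is generated by its top weight space. A nonzero vector in that space has a nonzero multiple in $M$, which is the image of $v_\mu$ under a morphism $M(\mu)\to M$. So $z$ acts on it by $z(\mu)$. If $\chi(z)=0$, then $z$ kills all standard modules, hence all objects. ∎

From now on we regard $Z(\mathcal O_R)$ as a subalgebra of $\operatorname{Fun}(\Lambda,R)$.

## 4. Two consequences of the theory at generic $q$

In this section $R=\hat S$. Let $\mathfrak p$ be a height one prime with $\delta\notin\mathfrak p$. Then $\hat S_{\mathfrak p}$ contains $\mathbb C(q^{1/N})$, so $\mathscr U$ acts on every localized module $M_{\mathfrak p}$. On highest weight vectors of weight $\mu-\rho$, the element $c_\lambda$ acts by
$$c_\lambda(\mu)=\sum_{w\in W}\psi_\mu(w\lambda),\qquad\text{where }\ \psi_\mu(\lambda)=\zeta^{2(\lambda,\mu)}\exp 2(\lambda,x+\delta\mu).$$

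**Lemma 3.** *Let $\mathfrak p$ be as above, and let $\mu\ne\nu$ be weights with $\mu-\nu\in Q$. If $c_\lambda(\mu)\equiv c_\lambda(\nu)\pmod{\mathfrak p}$ for all $\lambda\in Q$, then $\mathfrak p=(\gamma)$ and $\nu=s_\gamma\mu$ for some $\gamma\in\Gamma$.*

*Proof.* By linear independence of characters of $Q$, we have $\psi_\nu\equiv\psi_\mu\circ w^{-1}\pmod{\mathfrak p}$ for some $w\in W$. Compare constant terms, and then use that $\exp(y)-1$ is a unit times $y$. This gives, for all $\lambda\in Q$,
$$\zeta^{2(\lambda,\nu-w\mu)}=1,\qquad (\lambda,x-wx)+(\lambda,\nu-w\mu)\,\delta\in\mathfrak p .$$
A height one prime cannot contain two independent linear forms, so $1-w$ has rank at most one. Also $w\ne1$, because $\delta\notin\mathfrak p$ and $\mu\neq\nu$. Hence $w$ is the reflection in a positive root $\alpha$, and $(\lambda,x-wx)=(\lambda,\alpha)\check\alpha$.

Taking $\lambda\perp\alpha$ shows that $\nu-w\mu=k\alpha$ for some $k$. Here $k\in\mathbb Z$, since $\nu-w\mu\in Q$. Taking $\lambda=\alpha$ gives $\check\alpha+k\delta\in\mathfrak p$ and $\zeta^{4d_\alpha k}=1$, so $l\mid k$. ∎

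The first consequence is the embedding of [BBSV].

**Proposition 4.** *$H_{\hat S}\subset Z(\mathcal O_{\hat S})$ and $H_S\subset Z(\mathcal O_S)$.*

*Proof.* The second inclusion follows from the first by restriction. Let $f\in H_{\hat S}$. For standard $M$, let $f$ act on $M^\mu$ by $f(\mu)$. By Lemma 1, it suffices to show that this operator preserves $M$. Since $M$ is free over the factorial ring $\hat S$, it suffices to show that it preserves $M_{\mathfrak p}$ for each height one prime $\mathfrak p$.

After splitting $M$ into summands, we may assume that the finite set $X=\{\mu:M^\mu\neq0\}$ lies in one coset of $Q$. Let $\mathcal Z\subset\operatorname{Fun}(X,\hat S_{\mathfrak p})$ be the $\hat S_{\mathfrak p}$-algebra generated by $\theta$ and, if $\delta\notin\mathfrak p$, by the $c_\lambda$. Its elements preserve $M_{\mathfrak p}$. We show that $f|_X\in\mathcal Z$.

Call two points of $X$ equivalent if every element of $\mathcal Z$ takes congruent values at them modulo $\mathfrak p$. The evaluations at inequivalent points have comaximal kernels. By the Chinese remainder theorem, it is enough to match $f$ with an element of $\mathcal Z$ on each class separately.

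On a class with one point, a constant will do. If $\mathfrak p=(\delta)$, all classes have one point, because $\theta$ separates points over $S$. Otherwise, by Lemma 3, a larger class has the form $\{\mu,s_\gamma\mu\}$ with $\mathfrak p=(\gamma)$. Write $\gamma=\check\alpha+k\delta$ and $s_\gamma\mu=\mu-m\alpha$ with $m\ne0$. Then
$$\theta(\mu)/\theta(s_\gamma\mu)=q^{2md_\alpha k}\exp(2md_\alpha\check\alpha)=\exp(2md_\alpha\gamma).$$
So $\theta(\mu)-\theta(s_\gamma\mu)$ is a unit times $\gamma$. By (G1) it divides $f(\mu)-f(s_\gamma\mu)$. Hence $f$ agrees on this class with $a+b\theta$ for some $a,b\in\hat S$. ∎

The second consequence is a supply of morphisms at $q=\zeta$.

**Lemma 5.** *Let $\gamma=\check\alpha+k\delta\in\Gamma$, and suppose $m=\langle\mu,\check\alpha\rangle-k>0$. In $\mathcal O_S$ there is a nonzero morphism $M(s_\gamma\mu)\to M(\mu)/\check\alpha M(\mu)$.*

*Proof.* Consider the Verma module $M(\mu)_{R'}$ over the domain $R'=\hat S/(\gamma)$. In $R'$ we have $\psi_\mu(\alpha)=q_\alpha^{2m}$. By (Q5), the module is reducible over $\operatorname{Frac}R'$, so there it has a highest weight vector of some weight $\nu-\rho$ with $\nu\neq\mu$. Applying the $c_\lambda$ to this vector and using Lemma 3 gives $\nu=s_\gamma\mu$.

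Scale the vector so that it lies in $M(\mu)_{R'}$ but not in $\delta M(\mu)_{R'}$. Its reduction modulo $\delta$ is a highest weight vector over $R'/(\delta)=S/(\check\alpha)$. This defines the morphism. ∎

## 5. The R-matrix on a Frobenius pullback

In this section $R=S$, so $q=\zeta$. Put
$$y_\beta=(q_\beta^{-1}-q_\beta)^lF_\beta^l .$$
By (Q1), these elements generate a polynomial ring $S[y]\subset U\otimes_{\mathcal A}S$. Each $M(\mu)$ is a free $S[y]$-module with a basis containing $v_\mu$.

Let $V$ be a finite-dimensional $G$-module, made into a $U$-module by (Q2). List its distinct weights $\nu_1,\nu_2,\dots$ in order of nonincreasing height. The subspaces $V_{\nu_1}\oplus\dots\oplus V_{\nu_j}$ are $U$-submodules, and $U$ acts on the successive quotients through the counit. So for $M\in\mathcal O_S$, the module $M\otimes_{\mathbb C}V$ is filtered by copies of $M$ with grading shifted by the $l\nu_j$. In particular it lies in $\mathcal O_S$.

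Let $\tau$ be the operator that acts on $V_\nu$ by $\tau_\nu=\exp(-2l(\nu,x))$. Define the triangular matrix
$$B=\Big(\prod_{\beta\in\Phi^+}\exp(y_\beta\otimes e_\beta)\Big)\,\tau\ \in\ S[y]\otimes\operatorname{End}V,$$
with the factors ordered as in (Q3).

**Lemma 6.** *$B$ acts on $M\otimes V$ as an endomorphism in $\mathcal O_S$.*

*Proof.* In the formula for $\Theta$, only the terms with $n=lj$ act nontrivially on $M\otimes V$. For these, $q_\beta^{n(n-1)/2}=1$, because $l$ is odd. Thus $\Theta$ acts as $\prod_\beta\exp(y_\beta\otimes e_\beta)$. So $B=\Theta\tau$, and it preserves the grading.

We claim that $\bar\Delta(u)=\tau\Delta(u)\tau^{-1}$ on $M\otimes V$. For $u=F_i$ or $u=K_\lambda$, both coproducts act as $u\otimes1$. For $u=E_i^{(n)}$, note that $K_i^l$ acts on $M$ by the scalar $\exp l(\alpha_i,x)$. By (1), the two coproducts act as
$$\sum_j\exp\big(\pm lj(\alpha_i,x)\big)\,E_i^{(n-lj)}\otimes e_{\alpha_i}^j/j!,$$
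with the sign $+$ for $\Delta$ and $-$ for $\bar\Delta$. Conjugation by $\tau$ multiplies $e_{\alpha_i}^j$ by $\exp(-2lj(\alpha_i,x))$, which proves the claim.

Now (Q3) gives $\Delta(u)\Theta\tau=\Theta\bar\Delta(u)\tau=\Theta\tau\Delta(u)$. ∎

Fix $z\in Z(\mathcal O_S)$. For $\mu\in\Lambda$, form the Lagrange interpolation polynomial
$$Z_\mu=\sum_\nu z(\mu+l\nu)\prod_{\nu'\ne\nu}\frac{B-\tau_{\nu'}}{\tau_\nu-\tau_{\nu'}}\ \in\ \mathbb K[y]\otimes\operatorname{End}V,$$
where $\nu$ and $\nu'$ run over the distinct weights of $V$.

**Lemma 7.** *The element $z$ acts on $M(\mu)\otimes V$ as $Z_\mu$. The entries of $Z_\mu$ lie in $S[y]$, and*
$$Z_\mu\equiv Z_{s_\gamma\mu}\pmod{\check\alpha}\qquad\text{for every }\gamma=\check\alpha+k\delta\in\Gamma .$$

*Proof.* The $j$-th quotient of our filtration of $M(\mu)\otimes V$ is a sum of copies of $M(\mu+l\nu_j)$. On it, $B$ acts by $\tau_{\nu_j}$ and $z$ acts by $z(\mu+l\nu_j)$.

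The scalars $\tau_{\nu_j}$ are distinct. So over $\mathbb K$ the operator $B$ is diagonalizable, and its $j$-th eigenspace lies in the $j$-th step of the filtration and maps isomorphically onto the $j$-th quotient. By Lemma 6, $z$ commutes with $B$. It therefore preserves this eigenspace and acts on it by $z(\mu+l\nu_j)$. Hence $z$ acts as $Z_\mu$.

Applying $Z_\mu$ to $v_\mu\otimes V$ shows that its entries lie in $S[y]$.

For the congruence we may assume $s_\gamma\mu\neq\mu$. After exchanging $\mu$ and $s_\gamma\mu$ if necessary, Lemma 5 gives a nonzero morphism $\phi:M(s_\gamma\mu)\to M(\mu)/\check\alpha M(\mu)$. It is $S[y]$-linear, and $z$ commutes with $\phi\otimes1_V$. So every entry of $Z_\mu-Z_{s_\gamma\mu}$ kills the image of $\phi$. The target of $\phi$ is free over the domain $S[y]/(\check\alpha)$, so these entries vanish modulo $\check\alpha$. ∎

We now read off one entry. For $\alpha\in\Phi^+$ and $n\geq0$, put
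$$D_\alpha^nz(\mu)=\sum_{j=0}^n(-1)^j\binom nj z(\mu+jl\alpha).$$

**Proposition 8.** *For every $z\in Z(\mathcal O_S)$, $\mu\in\Lambda$, $\gamma=\check\alpha+k\delta\in\Gamma$ and $n\ge0$,*
$$D_\alpha^nz(\mu)\equiv D_\alpha^nz(s_\gamma\mu)\pmod{\check\alpha^{\,n+1}}.$$

*Proof.* Take $V=\mathfrak g^{\otimes n}$ and $v=h^{\otimes n}$, where $h$ is a Cartan element with $\alpha(h)\ne0$. Then $v$ has weight $0$, and $e_\alpha^nv=n!\,[e_\alpha,h]^{\otimes n}\neq0$.

In the polynomial matrices $B$ and $Z_\mu$, substitute $y_\alpha=1$ and $y_\beta=0$ for $\beta\ne\alpha$. Put $\tau_\alpha=\exp(-2ld_\alpha\check\alpha)$, so that $\tau e_\alpha\tau^{-1}=\tau_\alpha e_\alpha$. Then $B$ becomes
$$\exp(e_\alpha)\,\tau=g\tau g^{-1},\qquad\text{where }\ g=\exp\Big(\frac{e_\alpha}{1-\tau_\alpha}\Big).$$
Therefore $Z_\mu$ becomes $gLg^{-1}$, where $L$ acts on $V_\nu$ by $z(\mu+l\nu)$. Expanding the two exponentials, the component of $gLg^{-1}v$ of weight $n\alpha$ is
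$$\frac{D_\alpha^nz(\mu)}{(1-\tau_\alpha)^n}\cdot\frac{e_\alpha^nv}{n!}.$$
By Lemma 7, the first factor lies in $S$, and modulo $\check\alpha$ it is unchanged when $\mu$ is replaced by $s_\gamma\mu$. Since $1-\tau_\alpha$ is a unit times $\check\alpha$, the proposition follows. ∎

## 6. Proof of the Theorem

**Lemma 9.** *Suppose $z\in Z(\mathcal O_S)$ vanishes at every $\nu\prec\mu$. Then $z(\mu)$ is divisible in $S$ by $\xi^\mu(\mu)|_{\delta=0}$.*

*Proof.* By (G3), $\xi^\mu(\mu)|_{\delta=0}=\pm\prod_{\alpha\in\Phi^+}\check\alpha^{\,n_\alpha}$, where $n_\alpha$ is the number of $\alpha$-walls strictly separating $\mu$ from $C$. The $\check\alpha$ are pairwise nonassociate primes of $S$. So it suffices to fix $\alpha$ with $n=n_\alpha\ge1$ and show that $\check\alpha^{\,n}$ divides $z(\mu)$.

Let $r_1,\dots,r_n$ be the reflections in these $n$ consecutive walls, ordered from $C$ towards $\mu$. Consider the two sequences
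$$r_1\mu,\ r_2\mu,\ \dots,\ r_n\mu\qquad\text{and}\qquad r_1r_n\mu,\ r_2r_n\mu,\ \dots,\ r_nr_n\mu=\mu .$$
Both are arithmetic progressions with $n$ terms and step $\pm l\alpha$.

Every term except $\mu$ precedes $\mu$ in the Bruhat order. Indeed, $r_i\mu\prec\mu$ by definition. No $\alpha$-wall lies strictly between the $n$-th wall and $\mu$, so none lies strictly between the $n$-th wall and $r_n\mu$. For $i<n$, the $i$-th wall therefore either contains $r_n\mu$ or separates it from $C$. Hence $r_ir_n\mu\preceq r_n\mu\prec\mu$.

Let $\nu$ and $\nu'$ be the terms of the first and second progression with the smallest pairing with $\check\alpha$. Then
$$D_\alpha^{n-1}z(\nu)=0,\qquad D_\alpha^{n-1}z(\nu')=\pm z(\mu).$$
The weights $\nu$ and $\nu'$ are related by a product of reflections in $\alpha$-walls. Proposition 8 now gives $z(\mu)\equiv0\pmod{\check\alpha^{\,n}}$. ∎

By Lemma 2 and Proposition 4, it remains to prove that $Z(\mathcal O_R)\subset H_R$ and to match the blocks.

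**The case $R=S$.** Let $z\in Z(\mathcal O_S)$, and use the enumeration (2). Suppose that $a_1,\dots,a_{j-1}\in S$ have been chosen so that
$$z'=z-\sum_{i<j}a_i\xi^{\mu_i}$$
vanishes at $\mu_1,\dots,\mu_{j-1}$. By Proposition 4, $z'$ is central. By Lemma 9, $z'(\mu_j)=a_j\xi^{\mu_j}(\mu_j)$ for some $a_j\in S$. By (G2), $z'-a_j\xi^{\mu_j}$ vanishes at $\mu_1,\dots,\mu_j$. Continuing in this way gives $z=\sum_ja_j\xi^{\mu_j}\in H_S$.

**The case $R=\hat S$.** Let $z\in Z(\mathcal O_{\hat S})$. By the first case, its restriction to $\mathcal O_S$ is a series $\sum_\mu a_{\mu,0}\,\xi^\mu$ with $a_{\mu,0}\in S$. The same series defines an element $f_0\in H_{\hat S}\subset Z(\mathcal O_{\hat S})$.

The difference $z-f_0$ kills $M/\delta M$ for every $M$. Standard modules are torsion free, so on them $(z-f_0)/\delta$ is a well-defined natural endomorphism. By Lemma 1, $z=f_0+\delta z_1$ with $z_1\in Z(\mathcal O_{\hat S})$. Repeating the argument with $z_1$, and so on, gives
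$$z=\sum_\mu\Big(\sum_{i\ge0}a_{\mu,i}\,\delta^i\Big)\xi^\mu\in H_{\hat S}.$$

**Blocks.** The characteristic function of an orbit $W_l(\omega+\rho)$ is the unit class of the corresponding component of $\mathrm{Gr}^\zeta$. These finitely many functions are therefore orthogonal central idempotents with sum $1$. They give a decomposition $\mathcal O_R=\bigoplus_\omega\mathcal O_R^\omega$ in which $M(\mu)\in\mathcal O_R^\omega$ exactly when $\mu\in W_l(\omega+\rho)$. Since $\chi$ is injective, only one decomposition has this property, so it is the block decomposition of [Si1]. Multiplying the equality $Z(\mathcal O_R)=H_R$ by each idempotent gives the statement for each block. ∎
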